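\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\osec}{\overset{\circ}{\sigma}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mrk}{mrk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\title{The monic rank by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give new proofs of the three main theorems of Bik, Draisma, Oneto and Ventura on the monic rank. Their longest proof, which compares the maximal rank with the maximal monic rank for five families of minimal orbits, is reduced to averaging over roots of unity and one proposition about diagonals of matrices. Their monic instances of Shapiro's conjecture, which rested on Gr\"obner basis computations, are proved without a computer.
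\end{abstract}

\maketitle

\section{Introduction}

Throughout, the ground field $\KK$ is algebraically closed and has characteristic zero, and vector spaces have finite dimension.

\subsection*{Monic sums and monic rank}
Fix a vector space $V$, an irreducible closed cone $X$ spanning $V$, and a non-zero $h\in V^*$. The \emph{rank} $\rk_X(v)$ is the least number of points of $X$ with sum $v$. Put $H=h^{-1}(1)$ and $X_1=X\cap H$. Write $\osec_kX_1\subseteq kH$ for the set of sums of $k$ points of $X_1$, and $\sigma_kX_1$ for its closure. Following \cite{BDOV}, the \emph{monic rank} $\mrk_{X,h}(v)$ of a vector $v\notin\ker(h)$ is the least $k$ such that $v/h(v)$ is the average of $k$ points of $X_1$.

\subsection*{Main results}
The following statements are Theorems 1.4, 1.6 and 1.8 of \cite{BDOV}. We prove all three in full and use no result from that paper.

\begin{theorem}\label{thm:basic}
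The dimension of $\sigma_kX_1$ grows strictly with $k$ until it reaches $\dim H$, where it stays. If $k_0$ is the first index with $\sigma_{k_0}X_1=k_0H$, then $\rk_X(v)\leq\mrk_{X,h}(v)\leq2k_0$ for all $v\notin\ker(h)$.
\end{theorem}

\begin{theorem}\label{thm:shapiro}
Take $V=\KK[x,y]_{(de)}$ and $X=\{f^d\mid f\in\KK[x,y]_{(e)}\}$, and let $h$ be the coefficient of $x^{de}$. All monic ranks, and hence all ranks, are at most $d$ if
\begin{enumerate}
\item[(i)] $e=1$;
\item[(ii)] $d\leq2$;
\item[(iii)] $d=3$ and $e\leq4$; or
\item[(iv)] $d=4$ and $e=2$.
\end{enumerate}
\end{theorem}

The bound on the ordinary rank was conjectured for all $d,e$ by Shapiro \cite[Conjecture 1.4]{LORS} and recently proved by Brosch and Shapiro \cite{BS}. They choose the leading coefficients of the summands generically, so their argument does not give the monic statement. Remark~\ref{rem:BS} gives an elementary version of it.

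\begin{theorem}\label{thm:orbit}
Let $X$ be the cone of highest weight vectors in one of the following $G$-modules $V$, and let $h$ be a highest weight vector of $V^*$:
\begin{enumerate}
\item[(i)] $\Sym^d(\KK^2)$ for $G=\GL_2$;
\item[(ii)] $\KK^{m\times n}$ for $G=\GL_m\times\GL_n$;
\item[(iii)] $\Sym^2(\KK^n)$ for $G=\GL_n$;
\item[(iv)] $\KK^2\otimes\KK^2\otimes\KK^2$ for $G=\GL_2\times\GL_2\times\GL_2$; or
\item[(v)] $\mathfrak{sl}_n$ for $G=\SL_n$.
\end{enumerate}
Then the maximal rank and the maximal monic rank agree.
\end{theorem}

The proof of Theorem~\ref{thm:orbit} fills about half of \cite{BDOV}, and this is where we gain most. There, case (v) needs a case analysis of Jordan forms, two tangent space arguments and three further lemmas for singular matrices. We replace all of this by Proposition~\ref{prop:fillmore}, whose induction is modelled on Fillmore's proof \cite{Fil} that a non-scalar matrix is similar to one with any diagonal of the correct trace. See \cite{DF} for a related result on pairs of real matrices, and \cite{BD} for the ordinary rank in $\mathfrak{sl}_n$. Cases (ii)--(iv) follow by averaging over roots of unity, a classical device in Waring problems.

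For Theorem~\ref{thm:shapiro} we keep the reduction to a single fibre from \cite{BDOV}, without the invariant theory. In cases (iii) and (iv) the gain is of a different kind: our arguments take more space than a report of a machine computation, but a reader can check every step.

\subsection*{Structure of the paper}
Section~\ref{sec:basic} proves Theorem~\ref{thm:basic}. Section~\ref{sec:tools} provides two tools, which lead to Theorem~\ref{thm:shapiro} in Section~\ref{sec:shapiro} and to Theorem~\ref{thm:orbit} in Section~\ref{sec:orbit}. The last section does not depend on Subsections~\ref{ssec:cubes} and~\ref{ssec:fourth}.

\section{Finiteness of the monic rank}\label{sec:basic}

\begin{proof}[Proof of Theorem~\ref{thm:basic}]
The dense open subset $X\setminus\ker(h)$ of $X$ is isomorphic to $\KK^*\times X_1$. So $X_1$ is irreducible with affine span $H$, and each $\sigma_kX_1$ is irreducible. We have $\sigma_kX_1+p\subseteq\sigma_{k+1}X_1$ for all $p\in X_1$. If the dimensions agree, then all these inclusions are equalities, so $\sigma_kX_1$ is stable under translation by all differences of points of $X_1$. The translations preserving a closed set form a closed subgroup of $V$, which in characteristic zero is a subspace. Here it contains $\ker(h)$, so $\sigma_kX_1=kH$. This proves the first claim.

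The upper bound is the argument of Blekherman and Teitler \cite{BT}, as in \cite{BDOV}. For $v\in2k_0H$, the dense constructible subsets $\osec_{k_0}X_1$ and $v-\osec_{k_0}X_1$ of $k_0H$ meet, so $v\in\osec_{2k_0}X_1$. The lower bound holds because $X$ is a cone.
\end{proof}

In Theorems~\ref{thm:shapiro} and~\ref{thm:orbit}, a group preserving $X$ acts irreducibly on $V$, so every non-zero vector can be moved out of $\ker(h)$. Hence in these settings
\begin{equation}\label{eq:max}
\text{maximal rank}\ \leq\ \text{maximal monic rank}.
\end{equation}

\section{Algebraic tools}\label{sec:tools}

\subsection{A criterion for surjectivity}
This principle goes back to Hilbert, and versions of it are used in both \cite{BDOV} and \cite{BS}.

\begin{lemma}\label{lem:finite}
Let $c\in\KK^d$, and consider tuples $f\in\KK[t]^d$ of degree at most $e$ with $f(0)=c$. Suppose that $\sum f_i^d$ is constant only for $f=c$. Then every polynomial of degree at most $de$ with constant term $\sum c_i^d$ has the form $\sum f_i^d$.
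\end{lemma}

\begin{proof}
Give the coefficient of $t^j$ in $f_i$ weight $j$. The coefficients $r_1,\dots,r_{de}$ of $t,\dots,t^{de}$ in $\sum f_i^d$ are homogeneous polynomials in $de$ variables whose only common zero is the origin. So the polynomial ring has finite dimension modulo the $r_j$. By the graded Nakayama lemma, $(r_1,\dots,r_{de})\colon\KK^{de}\to\KK^{de}$ is finite, and therefore onto.
\end{proof}

\subsection{A variant of a theorem of Fillmore}
Call a pair $(M,R)$ of endomorphisms \emph{good} if, in some basis, all diagonal entries of $M$ are $0$ and all diagonal entries of $R$ are $1$. Adding a multiple of $I-R$ to $M$ does not affect this property.

\begin{proposition}\label{prop:fillmore}
Let $y\in\KK^n$ be a column and $\eta$ a row with $\eta y=n$, and put $R=y\eta$. If $\tr M=0$, $\eta My=0$ and $\rk M\geq2$, then $(M,R)$ is good.
\end{proposition}

\begin{proof}
We use induction on $n\geq2$. Put $N=n-1$. With respect to $\KK y\oplus\ker\eta$ we have
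\[
y=\begin{pmatrix}1\\0\end{pmatrix},\qquad \eta=(n,0),\qquad M=\begin{pmatrix}0&\rho\\ \kappa&L\end{pmatrix},\qquad \tr L=0.
\]
Let $Q$ be the variety of pairs of a column $x$ and a row $\xi$ of length $N$ such that
\[
\xi x=N,\qquad \rho x+\xi\kappa+\xi Lx=0.
\]
For $(x,\xi)\in Q$ put $p=\binom1x$ and $\pi=\frac1n(1,\xi)$. Then $\pi p=\pi Rp=1$ and $\pi Mp=0$. So it suffices to choose $(x,\xi)$ such that the compressions $M',R'$ of $M,R$ to $\ker\pi$ along $p$ form a good pair. Their traces are $0$ and $N$.

If $n=2$, then $L=0$ and $\rho\kappa\neq0$. So $Q$ is non-empty, and any of its points will do.

Let $n\geq3$. We claim that $Q$ has a point with
\begin{equation}\label{eq:generic}
N\kappa-Lx\notin\KK x\qquad\text{and}\qquad N\rho-\xi L\notin\KK\xi.
\end{equation}
For a fixed $c\neq0$ and general $x$, the vectors $c\kappa+Lx$ and $x$ are independent. Otherwise $\kappa=0$ and $L$ is scalar, hence zero, contrary to $\rk M\geq2$. The same holds for $c\rho+\xi L$ and $\xi$. Taking $c=1$ gives $\dim Q\geq2N-2$. By symmetry, it is now enough to show that the second condition in \eqref{eq:generic} fails only on a subset of $Q$ of dimension at most $2N-3$.

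The rows $\xi$ for which it fails lie in a hypersurface. The fibre of $Q$ over such a row has dimension at most $N-2$, unless the two equations for $x$ are proportional, in which case it has dimension $N-1$. Proportionality means $\rho+\xi L=-(\xi\kappa/N)\xi$. Combined with $N\rho-\xi L\in\KK\xi$, this gives
\[
\xi L=\lambda\xi,\qquad \rho=-(\lambda+\xi\kappa/N)\,\xi
\]
for one of the finitely many eigenvalues $\lambda$ of $L$. These rows form a set of dimension at most $N-2$:
\begin{itemize}
\item if $\rho\neq0$, then $\xi=s\rho$ with $s(\lambda+s\rho\kappa/N)=-1$, so the set is finite;
\item if $\rho=0$ and $\lambda\neq0$, then the inhomogeneous equation $\xi\kappa=-N\lambda$ is imposed on an eigenspace, which is proper since $\tr L=0$; and
\item if $\rho=0$ and $\lambda=0$, then $\xi$ kills the matrix $(\kappa\ L)$, of rank at least $2$.
\end{itemize}
This proves the claim.

Take a point satisfying \eqref{eq:generic}. Then $R'=y'\eta'$, where $y'=y-p/n=\frac1n\binom{N}{-x}$ and $\eta'$ is the restriction of $\eta-n\pi=(N,-\xi)$. The first condition in \eqref{eq:generic} says that $My'\notin\KK y'+\KK p$, so $y'$ is not an eigenvector of $M'$. Likewise, $\eta'$ is not a left eigenvector of $M'$. Both properties pass to $M''=M'+\mu(I-R')$. Since $\eta'(I-R')y'=N-N^2\neq0$, we can choose $\mu$ with $\eta'M''y'=0$. The blocks $\kappa$ and $\rho$ of $M''$ are then both non-zero, so $\rk M''\geq2$. By induction $(M'',R')$ is good, and hence so is $(M',R')$.
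\end{proof}

\section{Monic instances of Shapiro's conjecture}\label{sec:shapiro}

\begin{proof}[Proof of Theorem~\ref{thm:shapiro}]
By \eqref{eq:max} we need only bound monic ranks. The case $d=1$ is trivial. For $d=2$ we factor, as in \cite{FOS}, a monic form of degree $2e$ into monic forms $f,g$ of degree $e$, and note that
\[
2fg=\left(\tfrac{1+i}2f+\tfrac{1-i}2g\right)^2+\left(\tfrac{1-i}2f+\tfrac{1+i}2g\right)^2.
\]
In the other cases we put $t=y/x$ and apply Lemma~\ref{lem:finite} with $c=(1,\dots,1)$. If $\sum_{j=1}^d(1+a_jt)^d$ is constant, then the first $d$ power sums of the $a_j$ vanish, so all $a_j$ are zero by Newton's identities. This gives (i). For (iii) and (iv), the Nullstellensatz allows us to check the hypothesis over $\overline\QQ$. This is done in Propositions~\ref{prop:cubes} and~\ref{prop:fourth}.
\end{proof}

\begin{remark}\label{rem:BS}
For all $d\geq2$ and $e$, the hypothesis of Lemma~\ref{lem:finite} holds at a general point of $Y=\{\sum c_i^d=1\}$, so that all ordinary ranks are at most $d$. In \cite{BS} this is deduced from the logarithmic Kodaira dimension of $Y$, but a degree count suffices. Suppose that $f\mapsto f(0)$ maps the solutions of $\sum f_i^d=1$ of some exact degree $m\geq1$ dominantly to $Y$. Generic smoothness gives a solution $f$ and $d-1$ tuples $g$ of degree at most $m$ with $\sum f_i^{d-1}g_i=0$ that are independent at $t=0$. The derivative $f'$ satisfies the same equation, and we exchange one of the tuples for it, keeping independence over $\KK(t)$. The signed maximal minors then form a non-zero vector of degree less than $(d-1)m$ that is proportional to $(f_i^{d-1})_i$. This is impossible, as the $f_i$ have no common root.
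\end{remark}

In the rest of this section we work over $\overline\QQ$. We write $\nu$ for a valuation with $\nu(2)=1$ and $\mm$ for its maximal ideal. Congruences are modulo $\mm$ unless another modulus is given.

\subsection{Sums of three cubes}\label{ssec:cubes}
Let $S\subseteq\PP^3$ be the surface $x^3+y^3+z^3=w^3$, and let $E$ be its section $w=0$, an elliptic curve with origin $O=(1:-1:0)$. With $u=x+y$ and $v=x-y$, the affine part of $S$ is
\begin{equation}\label{eq:cubic}
u^3+3uv^2+4z^3=4.
\end{equation}
Put $k=\QQ(\omega)$, where $\omega$ is a primitive cube root of unity. The $27$ lines of $S$ are defined over $k$ and generate its Picard group. They meet $E$ in the nine flexes, which form the group $E[3]$. Permutations of $x,y,z$ and multiplications of these coordinates by powers of $\omega$ act transitively on the lines and on the flexes. We use standard facts on cubic surfaces and elliptic curves \cite[V.4]{Har}, \cite{Sil}. As in work of Takahashi \cite{Tak}, we sort curves by their class and their point on $E$.

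\begin{proposition}\label{prop:cubes}
No non-constant polynomial curve of degree at most $4$ in $S\setminus E$ passes through a point $q$ with $x^3=y^3=z^3=1/3$.
\end{proposition}

\begin{proof}
The closure $C$ of such a curve is rational, has degree $m\leq4$ and meets $E$ in a single point $P$. Since the lines generate the Picard group, $[m]P\in E[3]$. Adjunction and the Hodge index theorem give $C^2=m-2+2p_a(C)\leq m^2/3$. So either $C$ is smooth, or $p_a(C)=1$ and $m\in\{3,4\}$.

Suppose first that $C$ is smooth. Its conjugates over $k$ have the same class. A different conjugate through $P$ would have contact of order $m$ with $E$, hence of order at least $m$ with $C$, whereas $C^2=m-2$. So $C$ is defined over $k(P)$. Consequently:
\begin{equation}\label{eq:three}
\text{if $\sqrt[3]3\notin k(P)$, then $C$ contains $q$, $\omega q$ and $\omega^2q$.}
\end{equation}
These three points lie on a line through the origin, which is not contained in $S$.

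\smallskip\noindent\emph{Case 1: $C$ is smooth and $m\neq3$.} Then $k(P)$ lies in $k(E[4])$, which has $2$-power degree over $k(E[2])=k(\sqrt[3]2)$ and so does not contain $\sqrt[3]3$. Thus \eqref{eq:three} applies and forces $m=4$. Every conjugate of $C$ contains the same three points and $C^2=2$, so $C$ and $P$ are defined over $k$. As $E(k)$ has no $2$-torsion, $P$ is a flex, say $P=O$.

Now $z/v$ is a local parameter at $O$ on $E$, and hence on $C$. So $v$ and $z$ have poles of order $4$ and $3$ on $C$, and by \eqref{eq:cubic} the function $u$ has a simple pole and is a coordinate on $C\setminus E$. Modulo $u^3-u(q)^3$, the polynomials $z$ and $v$ are scalar multiples of $u$, by \eqref{eq:three}. Hence
\[
z=z_3u^3+z_1u+z_0,\qquad v=v_4u^4+v_3u^3+v_1u+v_0,
\]
where $z_3v_4\neq0$ and $z_1=z(q)/u(q)\neq0$. The coefficients of $u^8$ and $u^7$ in \eqref{eq:cubic} give $v_3=0$ and then $z_3^2z_1=0$, a contradiction.

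\smallskip\noindent\emph{Case 2: $C$ is a twisted cubic.} It has no trisecant, so $\sqrt[3]3\in k(P)$. Only one plane cuts out $3P$ on $C$, so $P$ is not a flex and has order $9$. Let $\sigma$ be a Frobenius element over $k$ at the prime $2$, whose residue field is $\FF_4$. It fixes $\sqrt[3]3$, because the cube roots of $3$ reduce to distinct elements of $\FF_4$. In characteristic $2$, the tangent to $E$ at $(x:y:z)$ contains $(x^4:y^4:z^4)$, and $E(\FF_4)=E[3]$. Since reduction is injective on torsion of odd order, $\sigma P=[-2]P\neq P$.

The members $C,\sigma C,\sigma^2C$ of the base-point-free net $|C|$ contain $q$, so they lie in a pencil. Restricting to $E$ and translating by $-P$, we find that the tangents at the flexes $O,[-3]P,[3]P$ are concurrent. The forms $x+y$, $x+\omega^jz$, $y+\omega^jz$ are independent, so $[3]P$ lies on $z=0$. This line cuts out the kernel of the isogeny $\theta=1-\rho$ of degree $3$, where $\rho$ multiplies $z$ by $\omega$. Thus $\theta P\in E[3]$ is $k$-rational and $[k(P):k]\leq3$. So $k(P)=k(\sqrt[3]3)$, contrary to $\sigma P\neq P$.

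\smallskip\noindent\emph{Case 3: $p_a(C)=1$ and $m=3$.} Then $C$ is a plane section and $P$ is a flex, say $P=O$, so the plane is $u=u(q)$. As $u(q)^3\in\{8/3,-1/3\}$, this section of \eqref{eq:cubic} is smooth, and hence not rational.

\smallskip\noindent\emph{Case 4: $p_a(C)=1$ and $m=4$.} The class $C-E$ has degree $1$ and square $-1$, so it is the class of a line, say $u=w-z=0$. The system $|C|$ is spanned by $x,y,z,w,\ell$, where
\begin{equation}\label{eq:quadrics}
u\ell=w^2+wz+z^2,\qquad (w-z)\ell=x^2-xy+y^2.
\end{equation}
So $C$ is given by $g=\kappa w$, for a scalar $\kappa$ and a linear form $g$ in $x,y,z,\ell$ such that $g/u$ has divisor $4P-4O$ on $E$. Here $P\neq O$, as $C$ is not planar. For $r^3=-4$, the functions $\xi=rz/u$ and $\eta=\sqrt3\,v/u$ on $E$ satisfy $\eta^2=\xi^3-1$ and $\xi^2=r^2\ell/u$. Choose $r$ such that the multiple of $P$ of order $2$ is $(\xi,\eta)=(1,0)$. Choose $\nu$ with $z(q)\equiv1$, which is possible since $3z^3-1$ is irreducible over $\QQ$. By \eqref{eq:quadrics}, the pair $(\nu(u),\nu(\ell))$ at $q$ is $(0,0)$ or $(1,-1)$.

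If $P$ has order $2$, then $g/u=(\xi-1)^2$, so $g=r^2\ell-2rz+u$. Evaluating at $q$ shows that $\delta=\kappa-r$ satisfies $\nu(\delta)\leq1/3<\nu(r)$. With $s=rz-u$ and $w=1$, the equations \eqref{eq:quadrics} on $C$ become
\[
\delta u=s^2+rs+r^2,\qquad 3\delta v^2=3s^3+3(r+\delta)s^2+(3r^2+\delta^2)s-r\delta^2.
\]
After replacing $s$ by $\delta s$ and dividing by $\delta^3$, the cubic reduces to the separable polynomial $s^3+s^2+s$. So $C$ is not rational.

If $P$ has order $4$, then its tangent is $\eta=\mu(\xi-1)$ with $\mu^2=3\pm2\sqrt3$, and $g/u$ is proportional to $(\eta-\mu(\xi-1))^2/(\xi-1)$. So we may take
\[
g=v-\frac{r^2\ell+(1+\mu^2)rz+(1-\mu^2)u}{2\sqrt3\,\mu}.
\]
Then $g\equiv u$, and the coefficient of $\ell$ has valuation $1/3$. Evaluating at $q$ gives $\nu(\kappa)\leq0$. So the hyperplane $w=g/\kappa$ reduces to $w=\varepsilon u$ for some $\varepsilon$, and its intersection with \eqref{eq:quadrics} reduces to
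\[
\varepsilon^2u^2+\varepsilon uz+z^2+u\ell=x^2+xu+u^2+(\varepsilon u+z)\ell=0.
\]
The Jacobian minor in $x,\ell$ is $u^2$. At the only point with $u=0$, the minor in $u,z$ is $\ell^2\neq0$. So the intersection is a smooth curve of genus one, also before reduction, and again $C$ is not rational.
\end{proof}

\subsection{Sums of four fourth powers}\label{ssec:fourth}
We multiply vectors of length $4$ entrywise. We write $[a]=\sum a_i$, and $e_j(a)$ for the elementary symmetric functions.

\begin{proposition}\label{prop:fourth}
If $f_1,\dots,f_4$ are monic quadratics with $\sum f_i^4=4x^8$, then all $f_i$ equal $x^2$.
\end{proposition}

\begin{proof}
Suppose not. We first estimate the solution $2$-adically. We then show that it has a reflection symmetry, and finally we exclude the symmetric solutions.

\smallskip\noindent\emph{Step 1: estimates.} The eight roots of the $f_i$ are not all equal. After an affine substitution and rescaling, they are integral and not all congruent, and $f_i=x^2+a_ix+b_i$ satisfy $[f^4]=4(x-\lambda)^8$. The constant term shows that $\nu(\lambda)\geq-1/4$ and $2\lambda^4\equiv[b]^2$. The derivative and the coefficients of $x^6$ and $x^2$ give
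\begin{gather}
[f^3f']\equiv[af^3]\equiv0,\qquad [b]\equiv e_2(a)\pmod2,\label{eq:odd}\\
[b^3]+\tfrac32[a^2b^2]\equiv0.\label{eq:two}
\end{gather}
Also $[a]=-8\lambda$. By Newton's identities, the coefficient $6[b^2]+12[a^2b]+[a^4]=280\lambda^4$ of $x^4$, divided by $4$, now gives
\begin{equation}\label{eq:four}
e_2(b)+[a^2b]+e_4(a)\equiv[b]^2.
\end{equation}
By \eqref{eq:two} we have $[ab]\equiv0$. By \eqref{eq:odd}, the numbers $[a^3]+[ab]$ and $[ab^3]$ are divisible by $2$. In characteristic $2$, four elements whose sum and sum of cubes vanish are equal in pairs. So we may assume $a\equiv(\alpha,\alpha,\beta,\beta)$, and then $[b]\equiv(\alpha+\beta)^2$.

Suppose that $\alpha=\beta$. We claim that the $b_i$ are congruent in pairs too. If $\alpha\neq0$, or if $2$ divides $a$, then $[b^3]\equiv0$ by the above or by \eqref{eq:two}, and the claim follows. Otherwise, dividing $[af^3]$ by an $a_i$ of least valuation shows that the reductions of the $(x^2+b_i)^3$ are dependent. So two $b_i$ are congruent, and the claim follows from $[b]\equiv0$. After renumbering, \eqref{eq:four} gives $f_1\equiv f_2$ and $f_3\equiv f_4\equiv f_1+\alpha^2$. Here $\alpha\neq0$, as the roots are not all congruent.

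Write $f_2=f_1+\pi g_1$ and $f_4=f_3+\pi g_3$, where $g_1,g_3$ are integral, have degree at most $1$ and do not both reduce to zero. If $\nu(\pi)<1$, then \eqref{eq:odd} gives
\[
0\equiv(f_1^3g_1+f_3^3g_3)'\equiv f_1^2(\alpha g_1+f_1g_1')+f_3^2(\alpha g_3+f_3g_3').
\]
The reductions of $f_1,f_3$ are coprime, so both brackets vanish for degree reasons, which forces $g_1\equiv g_3\equiv0$. Hence $2$ divides $\pi$. But then \eqref{eq:two} reads $0\equiv(a_1b_1)^2+(a_3b_3)^2\equiv\alpha^6$, which is false.

So $\gamma=\alpha+\beta\neq0$. From $[b]\equiv\gamma^2$ and $[ab]\equiv0$ we get $b_1+b_2\equiv\beta\gamma$ and $b_3+b_4\equiv\alpha\gamma$. Put $\Xi=[b]^2+b_1b_2+b_3b_4$. Then $0\equiv[ab^3]\equiv\alpha\beta\gamma\,\Xi$, while \eqref{eq:four} says $\Xi\equiv\alpha^2\beta^2$. Thus $\Xi\equiv0$ and, say, $\beta=0$. It follows that $[ab^2]\equiv0$, and \eqref{eq:two} gives
\[
\tfrac12[ab]^2\equiv[b^3]+e_2(ab)\equiv\alpha^2\Xi\equiv0.
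\]
So $[ab]$ and $[a^3]$ have valuation greater than $1/2$. Moreover $[b]$ is a unit, $\nu(\lambda)=-1/4$, and $2$ divides $[a^2]$. Substituting $\lambda$ in
\begin{align*}
[f^2]&=4x^4+2[a]x^3+[a^2+2b]x^2+2[ab]x+[b^2],\\
[f^3]&=4x^6+3[a]x^5+3[a^2+b]x^4+[a^3+6ab]x^3+3[a^2b+b^2]x^2+3[ab^2]x+[b^3],
\end{align*}
we conclude that
\begin{equation}\label{eq:values}
\nu([f^2](\lambda))=0,\qquad\nu([f^3](\lambda))=-1,\qquad\nu([f^3]'(\lambda))>0.
\end{equation}

\smallskip\noindent\emph{Step 2: symmetry.} The polynomials $F_i=1+f_i'(\lambda)t+f_i(\lambda)t^2$ satisfy $[F^4]=4$. Reusing letters, write $F=c+at+bt^2$ and put
\[
A=[c^2ab],\quad B=[c^2b^2],\quad C=[ca^2b],\quad D=[cab^2],\quad Z=-[cb^3]/3.
\]
The identity $[F^4]=4$ amounts to
\begin{gather*}
[c^4]=4,\qquad[c^3a]=2[c^3b]+3[c^2a^2]=[ab^3]=[b^4]=0,\\
[ca^3]=-3A,\qquad[a^4]=-6B-12C,\qquad[a^3b]=-3D,\qquad[a^2b^2]=2Z.
\end{gather*}
By \eqref{eq:values}, $B$ and $2Z$ are units and $D\in\mm$. Also $2C\in\mm$, since $f_i'(\lambda)$ is integral and $\nu(f_i(\lambda))\geq-1/2$. Replacing $t$ by $t+D/(4Z)$ makes $D$ zero, preserves $Z$ and $B-2C$, and adds $D^2/(2Z)\in\mm$ to $B+2C$. After this shift and a rescaling of $t$ we therefore have $D=0$, $Z=1$ and $B^2\neq4C^2$. All $F_i$ now take the value $1$ at some point $t_0$.

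Consider the non-degenerate form $\langle p,q\rangle=[pq]$. The vector $b^2\neq0$ is isotropic and orthogonal to the non-isotropic vector $ab$. So on the plane orthogonal to both, the form has rank one and its radical is spanned by $b^2$. This plane contains
\[
p=ac-\tfrac C2ab,\qquad q=3a^2+2bc,\qquad r=c^2+\tfrac B3bc-\tfrac A2ab,
\]
and we compute
\[
\langle p,q\rangle=-7A,\quad\langle q,q\rangle=-50B-96C,\quad\langle r,p\rangle=\tfrac{A(2B-3C)}6,\quad\langle r,q\rangle=\tfrac{B(2B+3C)}3.
\]
Rank one gives $0=\langle r,p\rangle\langle q,q\rangle-\langle r,q\rangle\langle p,q\rangle=12A(4C^2-B^2)$, so $A=0$. If $p$ were outside the radical, then $q$ and $r$ would lie in it. This would give $B=C=0$ and $0=\langle r,r\rangle=[c^4]=4$. So $p$ is a multiple of $b^2$, and $\langle p,bc\rangle=0$ shows that $p=0$.

Let $J=\{i\mid a_i\neq0\}$ and $T=t^2$. We have shown that there is a scalar $k$ with
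\[
F_i=b_i(T+k)+a_it\quad(i\in J),\qquad\text{and that}\qquad[ab^3]=[a^3b]=0\neq[a^2b^2].
\]
In particular $|J|\geq2$. These facts survive a rescaling of $t$, so we may assume $t_0\in\{0,1\}$.

\smallskip\noindent\emph{Step 3: symmetric solutions.} We have
\[
\textstyle\sum_{i\in J}F_i^4=\alpha(T+k)^4+\beta T(T+k)^2+\gamma T^2
\]
for new scalars $\alpha,\beta,\gamma$ with $\beta\neq0$. This is not constant, so $|J|\neq4$.

Suppose $J=\{1,2,3\}$. Comparing coefficients in $[F^4]=4$ gives $\alpha\neq0$ and $F_4^4=-\alpha(T+j)^4$, where
\[
4\alpha(k-j)=-\beta,\qquad4\alpha(k^3-j^3)=-\beta k^2,\qquad\alpha(k^4-j^4)=4.
\]
The first two equations give $j(j+k)=0$, and then the third gives $j=0$. So $t_0=1$, $\alpha=-1$ and $k^4=-4$. Put $n=1+k$ and $y=t+k/t-n$. Then
\[
\textstyle\sum_{i\in J}(1+b_iy)^4=(4-t^8)/t^4=-(y+n)^4+4k(y+n)^2-2k^2.
\]
So the power sums of $b_1,b_2,b_3$ are $p_1=2kn-n^3$, $p_2=2k/3-n^2$, $p_3=-n$ and $p_4=-1$. Newton's identity $p_1^4-6p_1^2p_2+3p_2^2+8p_1p_3-6p_4=0$ now makes $4k^2/3=\pm8\sqrt{-1}/3$ an algebraic integer, which is absurd.

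Suppose $J=\{1,2\}$. The conditions $[ab^3]=[a^3b]=0\neq[a^2b^2]$ give $b_1^4=b_2^4\neq0$ and $a_1/b_1=-a_2/b_2$. So $F_1=L+a_1t$ and $\zeta F_2=L-a_1t$, where $\zeta^4=1$ and $L$ has degree one in $T$. At $t_0$ we have $L=(1+\zeta)/2$ and $a_1t_0=(1-\zeta)/2$. Thus $t_0=0$ exactly when $\zeta=1$, and in that case we rescale $t$ so that $L=1+T$. With $S=T-t_0^2$, the identity
\[
(1+b_3S)^4+(1+b_4S)^4=4-2L^4-12a_1^2TL^2-2a_1^4T^2
\]
expresses the power sums $p_j$ of $b_3,b_4$ in one parameter $s\neq0$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|cccc}
\zeta&L^2&a_1^2&p_1&p_2&p_3&p_4\\\hline
1&(1+S)^2&s&-2-3s&-2-4s-\frac{s^2}3&-2-3s&-2\\
-1&sS^2&1&-1&-2s-\frac13&-3s&-2s^2\\
\pm\sqrt{-1}&\frac\zeta2(1+sS)^2&-\frac\zeta2&-s-\frac12&\frac1{12}-s&\frac{s^3}2-\frac{3s^2}4&\frac{s^4}2
\end{array}
\]
Power sums of two numbers satisfy $2p_3=3p_1p_2-p_1^3$ and $2p_4=p_2^2+2p_1^2p_2-p_1^4$. In the last two rows, the first identity gives $s=-1/6$ and $s=-1/3$. The second then reads $-1/9=-1$ and $16/1296=254/1296$, respectively. In the first row, the first identity gives $p_1=0$ or $p_1^2=3p_2-2$. If $p_1=0$, then $p_2$ is rational, but the second identity says $p_2^2=-4$. Otherwise $5s^2+12s+6=0$, so $p_1\in\QQ(\sqrt6)$, but the second identity says $p_1^2\in\{-2,10\}$. Each case is contradictory.
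\end{proof}

\section{Minimal orbits}\label{sec:orbit}

We now prove Theorem~\ref{thm:orbit}. All choices of $h$ are equivalent under $G$ and scaling. By \eqref{eq:max}, it suffices in each case to find a number $k$ such that some vector has rank at least $k$ and every point of $H$ is an average of $k$ points of $X_1$.

\subsection{Binary forms}
Here $k=d$, and the averages come from Theorem~\ref{thm:shapiro}(i). The lower bound is Sylvester's apolarity argument. A sum of fewer than $d$ powers of pairwise independent linear forms is killed by a square-free form in $\partial_x,\partial_y$ of degree less than $d$. But every form of such a degree that kills $x^{d-1}y$ is divisible by $\partial_y^2$.

\subsection{Rectangular matrices}
Let $h$ be the top-left entry and $k=\min(m,n)$, the maximal matrix rank. Let $A\in H$ have first column $b_0$ and first row $c_0$. The first row and column of $A-b_0c_0$ vanish. So $A=\sum_{j=0}^{k-1}b_jc_j$, where $b_j$ and $c_j$ have first entry zero for $j>0$. Then $A$ is the average of the matrices
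\[
\textstyle\bigl(\sum_j\zeta^jb_j\bigr)\bigl(\sum_j\zeta^{-j}c_j\bigr)\in X_1,\qquad\zeta^k=1.
\]

\subsection{Symmetric matrices}
View $V$ as the space of quadratic forms, let $h$ be the coefficient of $x_1^2$, and take $k=n$, the rank of a non-degenerate form. Completing the square writes $q\in H$ as $\ell_0^2+q'$, where $\ell_0=x_1+\cdots$ and $q'$ is a form in $x_2,\dots,x_n$. Since $\sum_{j=1}^{n-1}y_jy_{n-j}$ is non-degenerate, we have $q'=\sum_{j=1}^{n-1}\ell_j\ell_{n-j}$ for linear forms $\ell_j$ in $x_2,\dots,x_n$. Then $q$ is the average of the squares $(\sum_{j=0}^{n-1}\zeta^j\ell_j)^2\in X_1$ over $\zeta^n=1$.

\subsection{$2\times2\times2$ tensors}
Here $k=3$. If a tensor of rank at most $2$ has first slice $I$, then its second slice is diagonalisable. So the tensor with slices $I$ and $E_{12}$ has rank at least $3$.

Identify $V$ with the algebra $\KK[x_1,x_2,x_3]/(x_1^2,x_2^2,x_3^2)$ and $h$ with the constant term. Then $X_1=\{\prod(1+a_ix_i)\}$ is a group under multiplication. Acting by this group, we need only treat $v=1+\sum_{i<j}d_{ij}x_ix_j+cx_1x_2x_3$. The average of $\prod_i(1+(p_i\zeta+q_i\zeta^{-1})x_i)$ over $\zeta^3=1$ equals $v$ exactly when
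\[
p_iq_j+p_jq_i=d_{ij}\quad(i<j),\qquad p_1p_2p_3+q_1q_2q_3=c.
\]
If all $d_{ij}$ vanish, take $q=0$ and $p=(c,1,1)$. Otherwise take $p$ general. The first three equations are solved by $q_1=(d_{12}p_3+d_{13}p_2-d_{23}p_1)/(2p_2p_3)$ and its analogues, all of which are non-zero. Replacing $(p,q)$ by $(sp,q/s)$ preserves these equations, and a suitable $s\neq0$ solves the last one.

\subsection{The adjoint representation of $\SL_n$}
Here $X$ consists of the trace-zero matrices of rank at most one, $h(A)=e_1^TAe_n$ and $k=n\geq2$. The permutation matrix of an $n$-cycle has trace zero and is invertible, so its $X$-rank is at least $n$.

Let $A\in nH$. If $\rk A=1$, then $A$ is the sum of $n$ copies of $A/n\in X_1$. Otherwise put $y=e_n$, $\eta=e_1^TA$ and $R=y\eta$, so that $\eta y=n$. Choose $\mu$ such that the trace-zero matrix $M=A+\mu(I-R)$ satisfies $\eta My=0$. The first row $\varphi=\eta+\mu e_1^T$ of $M$ is non-zero, since $\varphi y=n$. If $\rk M=1$, then $M=w\varphi$ with $e_1^Tw=1$. The equations $0=\eta My=n\,\eta w$ and $0=\tr M=\eta w+\mu$ would then give $\mu=0$ and $\rk A=1$. So $\rk M\geq2$.

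By Proposition~\ref{prop:fillmore}, the pair $(M,R)$ is good, and hence so is $(A,R)$. Let $p_1,\dots,p_n$ be a basis witnessing this, with dual basis $\pi_1,\dots,\pi_n$. Then
\[
A=\sum_{i=1}^n(Ap_i)\pi_i.
\]
The $i$-th summand has rank at most one, trace $\pi_iAp_i=0$ and top-right entry $(\eta p_i)(\pi_iy)=\pi_iRp_i=1$. So it lies in $X_1$, and Theorem~\ref{thm:orbit} follows. \qed

\end{document}
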